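\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ka}{\mathbf{k}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Jor}{\mathrm{Jor}}
\newcommand{\JorN}{\mathrm{JorN}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Geometric classification of nilpotent Jordan algebras:\\ dimension six and large dimensions}
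\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic $\neq2,3$, the variety $\JorN_6$ of six-dimensional nilpotent Jordan algebras has eleven irreducible components. Seven are orbit closures of rigid algebras, and four contain no rigid algebra. For all sufficiently large $n$ we find the exact dimension $D(n)$ of $\JorN_n$ and show that it is also the dimension of the variety of all $n$-dimensional Jordan algebras. For these $n$ we list every component of either variety of dimension greater than $D(n)-n^2/100$.
\end{abstract}

\section{Introduction}

Let $\ka$ be an algebraically closed field of characteristic $\neq 2,3$. The Jordan multiplications on $\ka^n$ are the points of an affine variety $\Jor_n$, and the nilpotent ones form a closed subvariety $\JorN_n$. The orbits of $\G=\GL_n(\ka)$ on these varieties are the isomorphism classes. A nilpotent algebra is called rigid if its orbit is open in $\JorN_n$; the closure of the orbit is then an irreducible component. The geometric classification problem asks for the dimension, the components and the rigid algebras.

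Components without a dense orbit were found by F.~Flanigan in 1968 for associative algebras \cite{Fl}. The varieties of nilpotent commutative associative algebras and of complex nilpotent Lie algebras are irreducible in dimension six, by the work of G.~Mazzola \cite{Maz} and C.~Seeley \cite{Se}. Algebras with zero cube were studied in arbitrary dimension in \cite{Sh,IKP}. Many further results are collected in the survey \cite{KKP}.

For large $n$ the basic question is the dimension. Yu.~Neretin \cite{Ne} determined it up to $O(n^{8/3})$ for Lie, associative and commutative algebras, see also \cite{Po}. These estimates are counterparts of the enumeration of $p$-groups by G.~Higman and C.~Sims \cite{Hi,Si}. For $p$-groups, Sims' conjecture that the error is $O(n^2)$ was settled in 2026, see Y.~Li and Y.~Qiao \cite{LQ} and N.~Su and B.~Xia \cite{SX}. Analogues for finite associative rings are announced in \cite{LQ}.

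In the Jordan case, $\JorN_n$ was described for $n\le4$ in \cite{AFM}. Starting from the list of A.~Hegazi and H.~Abdelwahab \cite{HA}, I.~Kashuba and M.~E.~Martin \cite{KM} proved that $\JorN_5$ has five components, four of which contain a rigid algebra. All degenerations in $\JorN_5$ over $\mathbb C$ were recently found in \cite{BKPSV}. To our knowledge, the components have not been determined for any $n\geq 6$. For general $n$, I.~Kashuba and I.~Shestakov \cite{KS} gave the estimate $\dim\Jor_n=\frac{n^3}{6\sqrt3}+O(n^{8/3})$.

We prove two results. First, $\JorN_6$ has dimension $35$ and eleven irreducible components, exactly seven of which contain a rigid algebra (Theorem \ref{thm:six}). Second, for all sufficiently large $n$, both $\JorN_n$ and $\Jor_n$ have dimension exactly
\begin{equation}\label{eq:D}
D(n)=\max_{0\le a\le n}\left(\frac{a(a+3)(n-a)}2+(a+1)\left\lfloor\frac{(n-a)^2}4\right\rfloor\right)
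=\frac{n^3}{6\sqrt3}+\Big(\frac1{\sqrt3}-\frac16\Big)n^2+O(n),
\end{equation}
and we find all their components of dimension greater than $D(n)-n^2/100$ (Theorem \ref{thm:large}). Neither proof uses a list of nilpotent algebras or the estimate of \cite{KS}. In the second one, the idea of controlling an algebra through a small subspace which generates its square is due to Sims \cite{Si}. The components of smaller dimension are not determined here.

Section \ref{sec:prelim} fixes notation and presents the seven rigid algebras. In Section \ref{sec:families} we construct irreducible families from graded algebras, and in Section \ref{sec:six} we use them to describe $\JorN_6$. Section \ref{sec:tangent} contains estimates for tangent spaces, from which the second result is deduced in Section \ref{sec:large}.

\section{Jordan algebras: identities, invariants, seven algebras of dimension six}\label{sec:prelim}

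A \textbf{Jordan algebra} is a commutative algebra $\J$ satisfying $(x^2y)x=x^2(xy)$. In our characteristic this identity is equivalent to its linearization
\begin{equation}\label{eq:J1}
((xy)w)z+((xz)w)y+((yz)w)x=(xy)(zw)+(xz)(yw)+(yz)(xw).
\end{equation}
The right-hand side is symmetric in all four variables, so
\begin{equation}\label{eq:J2}
((xy)w)z+((xz)w)y+((yz)w)x=((xy)z)w+((xw)z)y+((yw)z)x.
\end{equation}
Jordan algebras are power-associative. The multiplication operators $L_x$ and $L_{x^2}$ commute, and $L_{x^i}$ is a polynomial in them, homogeneous of degree $i$ in $x$, see \cite[Chapter I]{Ja}.

Put $\J^1=\J$ and $\J^m=\sum_{0<i<m}\J^i\J^{m-i}$. For a subspace $U$ we likewise write $U^2=UU$ and $U^3=U^2U$. If $\J$ is nilpotent, then $\gr\J=\bigoplus\J^i/\J^{i+1}$ is a graded Jordan algebra generated in degree one. The sequence of the numbers $d_i=\dim\J^i/\J^{i+1}$ is the \textbf{type} of $\J$. It may have zeros between its non-zero terms.

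\begin{defn}
Set $K(\J)=\{u\in\J^2\mid u\J^2=0,\ (u\J)\J=0\}$ and $\kappa(\J)=\dim\J^2/K(\J)$.
\end{defn}

Thus $\kappa(\J)=0$ if and only if $\J^4=0$. The number $\kappa(\J)$ is the rank of the linear map which sends $x\otimes y$ to the bilinear map $(z,w)\mapsto\big((xy)(zw),((xy)z)w\big)$. Hence $\kappa\le r$ is a closed condition on $\Jor_n$, as is $\dim\J^m\le r$.

Table \ref{tab} lists seven algebras of dimension six; we will see in Section \ref{sec:six} that they are Jordan. In the first three, the powers of $x$ multiply as usual and the powers not in the basis vanish. All other unlisted products are zero or follow by commutativity.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{The algebras $\R_1,\dots,\R_7$. The fourth column gives the form of a derivation $\partial$, with $t\in\ka$.}\label{tab}
\medskip
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{4.9cm}|c|>{\raggedright\arraybackslash}p{3.9cm}|c|c|}
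\hline
 & Multiplication table & Type & Derivations & $\dim\Der$ & $\kappa$\\ \hline
$\R_1$ & basis $x,\dots,x^6$ & $(1,1,1,1,1,1)$ & $\partial x$ arbitrary & 6 & 3\\ \hline
$\R_2$ & basis $x,\dots,x^5,y$;\newline $y^2=x^4$ & $(2,1,1,1,1)$ & $\partial x\in tx+\spn{x^3,x^4,x^5}$\newline $\partial y\in 2ty+\spn{x^5}$ & 5 & 2\\ \hline
$\R_3$ & basis $x,\dots,x^4,y,y'$;\newline $yy'=x^3$, \ $y^2=y'^2=x^4$ & $(3,1,1,1)$ & $\partial x\in\spn{x^3,x^4}$\newline $\partial y,\partial y'\in\spn{x^4}$ & 4 & 1\\ \hline
$\R_4$ & $xy=u$, \ $u^2=yv=xv'=z$,\newline $xu=y^2=v$, \ $yu=x^2=v'$ & $(2,1,2,1)$ & $\partial x\in\spn{v,z}$\newline $\partial y\in\spn{v',z}$ & 4 & 1\\ \hline
$\R_5$ & $x^2=u$, \ $xy=u'$, \ $y^2=v$,\newline $yu=2v$, \ $xu'=3v$,\newline $xv=z$, \ $uu'=2z$ & $(2,2,1,1)$ & $\partial x\in tx+\spn{v,z}$\newline $\partial y\in 2ty+\spn{v,z}$ & 5 & 2\\ \hline
$\R_6$ & $xy=u$, \ $y^2=u'$, \ $yu=v$,\newline $xu'=2v+z$,\newline $yu'=xv=u^2=z$ & $(2,2,1,1)$ & $\partial x\in tu+\spn{z}$\newline $\partial y\in -tu'+\spn{u,v,z}$ & 5 & 2\\ \hline
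$\R_7$ & $x^2=u$, \ $xy=u'$, \ $y^2=u''$,\newline $u'^2=z$, \ $uu''=-2z$ & $(2,3,0,1)$ & $\partial x,\partial y\in\spn{x,y,z}$ & 6 & 3\\ \hline
\end{tabular}
\end{table}

A derivation preserves the powers of the algebra and is determined by its values on the generators. The fourth column is obtained by applying the Leibniz rule to the multiplication table. We show the longest case.

\begin{example}
In $\R_6$, let $\partial x$ and $\partial y$ have coordinates $(\alpha_0,\dots,\alpha_5)$ and $(\beta_0,\dots,\beta_5)$ in the basis $x,y,u,u',v,z$. From $x^2=0$ we get $\alpha_1=\alpha_3=\alpha_4=0$. Then
\[
\partial u=(\alpha_0+\beta_1)u+(\alpha_2+2\beta_3)v+(\beta_3+\beta_4)z,\qquad
\partial u'=2(\beta_0u+\beta_1u'+\beta_2v+\beta_3z).
\]
The relation $yu'=z$ gives $\beta_0=0$ and $\partial z=3\beta_1z$, and $yu=v$ gives $\partial v=(\alpha_0+2\beta_1)v+\beta_2z$. Finally, $xu=0$, $xu'=2v+z$ and $xv=z$ give $\beta_3=-\alpha_2$, $\alpha_0=\beta_1$ and $2\alpha_0=\beta_1$. The free parameters are $\alpha_2,\alpha_5,\beta_2,\beta_4,\beta_5$.
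\end{example}

\section{Adapted products, irreducible families of algebras}\label{sec:families}

Fix a decomposition $\ka^n=V_1\oplus V_2\oplus V_3\oplus V_4$ with $\dim V_i=d_i$. A commutative product is \textbf{adapted} if $V_iV_j\subseteq\bigoplus_{l\ge i+j}V_l$. Its components $V_i\times V_j\to V_{i+j}$ form its \textbf{leading part}. A product of four elements depends only on the leading part and on the $V_1$-components of the factors. Hence an adapted product is Jordan if and only if its leading part satisfies
\begin{equation}\label{eq:lead}
(x^2y)x=x^2(xy)\qquad\text{for all }x,y\in V_1.
\end{equation}
The components $V_1\times V_1\to V_3\oplus V_4$ and $V_1\times V_2\to V_4$ are unrestricted.

\begin{lem}\label{lem:graded}
Let $\Gamma$ be an irreducible locally closed set of graded Jordan products on $\bigoplus V_i$, all generated by $V_1$, which is stable under $\prod\GL(V_i)$. The algebras $\J\in\JorN_n$ with $\gr\J$ isomorphic, as a graded algebra, to a member of $\Gamma$ form an irreducible set of dimension
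\[
\dim\Gamma+\sum_{i<j}d_id_j+\binom{d_1+1}2(d_3+d_4)+d_1d_2d_4.
\]
\end{lem}
\begin{proof}
Send $\J$ to the flag of its powers. This map is $\G$-equivariant, and $\G$ is transitive on the flag variety, which has dimension $\sum_{i<j}d_id_j$. The fibre over the standard flag consists of the adapted products with leading part in $\Gamma$. It is the product of $\Gamma$ and the affine space of unrestricted components.
\end{proof}

If $d_4=0$, then \eqref{eq:lead} always holds. This gives the following families, analogous to those used in \cite{Sh,IKP} for algebras with zero cube.

\begin{defn}
For $a+b+c=n$, let $\N(a,b,c)$ be the set of commutative products $\J$ on $\ka^n$ for which there are subspaces $C\subseteq I$ of dimensions $c$ and $b+c$ with
\[
\J\J\subseteq I,\qquad \J I\subseteq C,\qquad II=\J C=0.
\]
The triple $(a,b,c)$ is \textbf{admissible} if $1\le b\le\binom{a+1}2$, $b\le ac$ and $c\le ab$.
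\end{defn}

The set $\N(a,b,c)$ is the projection of a vector subbundle of a trivial bundle over a flag variety. It is therefore closed and irreducible, of dimension at most
\[
f(a,b,c)=ab+ac+bc+\binom{a+1}2(b+c)+abc=\frac{a(a+3)(b+c)}2+(a+1)bc.
\]
The union of these sets is the locus $\J^4=0$, and the maximum of $f$ is the number $D(n)$ of \eqref{eq:D}.

\begin{lem}\label{lem:N}
If $(a,b,c)$ is admissible, then $\dim\N(a,b,c)=f(a,b,c)$, and $\N(a,b,c)$ is not contained in $\N(a',b',c')$ for any other triple.
\end{lem}
\begin{proof}
Take a generic adapted product $\J$ for $(a,b,c,0)$. The map $S^2V_1\to V_2$ is onto and has zero radical in $V_1$. The map $V_1\otimes V_2\to V_3$ is onto, and $V_2\to\Hom(V_1,V_3)$ is injective. Therefore
\[
\J^3=\Ann\J=V_3,\qquad \J^2=\{u\mid(u\J)\J=0\}=V_2\oplus V_3.
\]
Any pair $C\subseteq I$ as in the definition, of any dimensions, satisfies $\J^3\subseteq C\subseteq\Ann\J$ and $\J^2\subseteq I\subseteq\{u\mid(u\J)\J=0\}$. So the pair is unique, and both assertions follow.
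\end{proof}

\section{The algebraic variety $\JorN_6$}\label{sec:six}

Throughout this section $\J\in\JorN_6$ and $A=\bigoplus A_i=\gr\J$. We first find the possible types. If $A_2=\ka u$, write $xy=q(x,y)u$ for $x,y\in A_1$. Cancelling the non-zero polynomial $q(x,x)$ turns \eqref{eq:lead} into
\begin{equation}\label{eq:b1}
(uy)x=q(x,y)u^2,\qquad x,y\in A_1.
\end{equation}
In particular $A_4=\ka u^2$. Suppose that, in addition, $A_3=\ka v$ and $A_4=\ka z$ are non-zero. Write $uy=m(y)v$, $vx=p(x)z$ and $u^2=\sigma z$. Then \eqref{eq:b1} says
\begin{equation}\label{eq:111}
\sigma\, q(x,y)=p(x)m(y),\qquad\text{where $\sigma\neq0$ and $p,m$ are non-zero and proportional.}
\end{equation}

\begin{lem}\label{lem:types}
If $\J^4\neq0$, then $\J$ has one of the six types in Table \ref{tab}.
\end{lem}
\begin{proof}
By \eqref{eq:J2}, $A_3A_i\subseteq A_{i+2}A_1$. So $A_4=0$ would imply $A_5=A_6=0$, and then $A_i=0$ for all $i\geq4$ by induction. Hence $d_4\geq1$. If $d_1=1$, then $\J$ is generated by one element and $\J\simeq\R_1$. Assume $d_1\geq 2$.

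Suppose $d_3=0$. A non-zero functional on $A_4=A_2A_2$ gives a non-zero quadratic form on $A_2$, which by \eqref{eq:lead} vanishes on the square of every element of $A_1$. If $d_2\le2$, this form is a product of two linear forms, and one of them vanishes on all these squares. This is impossible, because the squares span $A_2$. So $d_2\geq3$ and the type is $(2,3,0,1)$.

Suppose $d_3\geq1$. The type $(2,1,1,2)$ is excluded by \eqref{eq:b1}. Thus either the type is $(3,1,1,1)$, $(2,2,1,1)$ or $(2,1,2,1)$, or it begins with $(2,1,1,1)$. In the last case \eqref{eq:111} gives a basis $x,y$ of $A_1$ with $xy=y^2=x^2y=0$. Then $y$ annihilates all powers of $x$, so $A$ is spanned by $y$ and these powers. The type is $(2,1,1,1,1)$.
\end{proof}

\begin{lem}\label{lem:long}
Each $\R_i$ is a Jordan algebra, and $\dim\R_i^{\G}=33-\kappa(\R_i)$. Every $\J\in\JorN_6$ with $\J^4\neq0$ belongs to one of the sets $\overline{\R_i^{\G}}$.
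\end{lem}
\begin{proof}
Since $\dim\Aut\le\dim\Der$, Table \ref{tab} gives $\dim\R_i^{\G}\geq33-\kappa(\R_i)$. It suffices to cover the algebras with $\J^4\neq 0$ by the closures of irreducible $\G$-stable sets $X_i\subseteq\JorN_6$ with $\R_i\in X_i$ and $\dim X_i\le33-\kappa(\R_i)$.

\smallskip
\emph{Type $(1,1,1,1,1,1)$.} This is the orbit $X_1$ of $\R_1$. An automorphism can send $x$ to any generator, so $\dim X_1=30$.

\smallskip
\emph{Type $(2,1,1,1,1)$.} Lift to $\J$ the elements $x,y$ from the proof of Lemma \ref{lem:types}. Then $x,\dots,x^5,y$ is a basis, $xy,y^2\in\J^3$ and $x^2y\in\J^4$. As $\J^3=x\J^2$, we can change $y$ by an element of $\J^2$ so that $xy=0$. Now $(x^2y)x=x^2(xy)=0$, whence $x^2y\in\ka x^5$ and $x^iy=0$ for $i\geq3$. Identity \eqref{eq:J1} for the arguments $x,x,y,y$ gives $x^2y^2=0$. Thus
\[
xy=0,\qquad x^2y=t_1x^5,\qquad y^2=t_2x^4+t_3x^5.
\]
Every such table is Jordan. Indeed, give $x^i$ weight $i$ and $y$ weight $2$. Identity \eqref{eq:J1} needs checking only for arguments of total weight at most $5$. These are either powers of $x$, or three copies of $x$ and one $y$, and in the latter case every term vanishes.

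So the algebras of this type form an irreducible set $X_2\ni\R_2$, the image of $\G\times\ka^3$. In any of them, a table of the above form is obtained from every $x$ with $x^5\neq0$ and every $y\notin\J^2$ in the plane $\ker L_x$. Hence $\dim X_2\le 39-8=31$.

\smallskip
\emph{Type $(3,1,1,1)$.} By \eqref{eq:111} the leading parts form an irreducible set of dimension $5$. Lemma \ref{lem:graded} gives $X_3\ni\R_3$ of dimension $5+12+12+3=32$.

\smallskip
\emph{Type $(2,1,2,1)$.} Let $V_2=\ka u$ and $V_4=\ka z$. Write $uy=m(y)\in V_3$, $xv=p(x,v)z$ for $v\in V_3$, and $u^2=\sigma z$. Let $\widetilde\Gamma$ be the set of all leading parts with $\sigma\neq0$ satisfying \eqref{eq:b1}, whether or not they are generated by $V_1$. It is parametrized by the triples $(\sigma,m,p)$ for which $p(x,m(y))$ is symmetric in $x,y$. This is one non-degenerate quadratic equation in the eight coordinates of $(m,p)$, so $\widetilde\Gamma$ is irreducible of dimension $8$. The graded algebras of type $(2,1,2,1)$ form a non-empty open subset of it. Lemma \ref{lem:graded} gives $X_4\ni\R_4$ of dimension $8+13+9+2=32$. Moreover, $\overline{X_4}$ contains every adapted product with leading part in $\widetilde\Gamma$.

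\smallskip
\emph{Type $(2,2,1,1)$.} Let $V_3=\ka v$ and $V_4=\ka z$. In the leading part write $yu=m(y,u)v$, $xv=s(x)z$ and $uu'=B(u,u')z$, for $x,y\in V_1$ and $u,u'\in V_2$. Composition with $x\mapsto x^2$ identifies $V_2^*$ with a plane $P\subset S^2V_1^*$. Put $F(x)=B(x^2,x^2)$, a binary quartic in $P\cdot P$. It determines $B$, by the argument of Lemma \ref{lem:types}. Equation \eqref{eq:lead} reads
\[
4\,s(x)\,m(y,x^2)=d_xF(y).
\]
Since $m\neq0$ and $(s,B)\neq0$, both $s$ and $F$ are non-zero. The equation determines $m$, and it is solvable exactly when both partial derivatives of $F$ lie in $sP$. By Euler's formula $s$ then divides $F$, and hence $s^2$ does too. After choosing a suitable second coordinate $t$ on $V_1$, we have one of three cases.
\begin{enumerate}
\item $F=s^3t$. Then $P=\spn{s^2,st}$.
\item $F=s^2t^2+\varepsilon s^4$. Then $P=\spn{st,\,t^2+2\varepsilon s^2}$. The coefficients of $t^4$ and $s^4$ show that $F\in P\cdot P$ if and only if $\varepsilon=0$.
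\item $F=\varepsilon s^4$ with $\varepsilon\neq0$. Then $s^2\in P$.
\end{enumerate}
In each of the first two cases the leading parts are parametrized, with finite fibres, by a basis $s,t$ of $V_1^*$ and an isomorphism $V_2^*\to P$. They form an irreducible set of dimension $8$. Lemma \ref{lem:graded} gives $X_5\ni\R_5$ and $X_6\ni\R_6$, each of dimension $8+13+6+4=31$. The quartic $F$ also shows that $\R_5\not\simeq\R_6$.

In the third case, let $w\in V_2$ span the kernel of the functional $s^2\in P$. Then $B(w,V_2)=0$ and $m(V_1,w)=0$. Write $V_2=\ka u\oplus\ka w$. The product of $\J$ is also adapted to the decomposition $V_1,\ \ka u,\ V_3\oplus\ka w,\ V_4$. The new leading part has $q\neq0$ and $u^2\neq0$, so it lies in $\widetilde\Gamma$. Hence $\J\in\overline{X_4}$.

\smallskip
\emph{Type $(2,3,0,1)$.} A leading part consists of an isomorphism $S^2V_1\to V_2$ and a non-zero quadratic form on $V_2$ vanishing on the conic of squares. This form is unique up to a scalar. Lemma \ref{lem:graded} gives $X_7\ni\R_7$ of dimension $10+11+3+6=30$.
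\end{proof}

\begin{lem}\label{lem:short}
Every $\J\in\JorN_6$ with $\J^4=0$ belongs to $\overline{\R_7^{\G}}$ or to one of
\[
\N(4,1,1),\qquad\N(3,2,1),\qquad\N(3,1,2),\qquad\N(2,2,2).
\]
These four sets have dimensions $33$, $35$, $35$, $32$, and none of them has a dense orbit.
\end{lem}
\begin{proof}
An algebra of type $(a,b,c)$ lies in $\N(a,b,c)$, and $b\le\binom{a+1}2$, $c\le ab$. Apart from the four listed types and the zero algebra, this leaves $(4,2,0)$, $(3,3,0)$, $(5,1,0)$ and $(2,3,1)$.

For the first two, take $I=\J^2$ and any line $C\subset I$; this puts $\J$ in $\N(4,1,1)$ or $\N(3,2,1)$. For $(5,1,0)$, choose $w\notin\J^2$ with $w^2=0$. Then $C=\J^2$ and $I=C+\ka w$ put $\J$ in $\N(4,1,1)$. Letting the quadratic form tend to zero in the description of $X_7$ gives a dense subset of $\N(2,3,1)$, so $\N(2,3,1)\subset\overline{\R_7^{\G}}$.

The four triples are admissible, so Lemma \ref{lem:N} gives the dimensions. An algebra of type $(a,b,c)$ has the automorphisms $1+h$ with $h\in\Hom(\J/\J^2,\J^3)$, so its orbit has dimension at most $36-ac$. This excludes a dense orbit in the first three sets. A graded algebra of type $(2,2,2)$ is given by a plane $P\subset S^2V_1^*$ and a plane in $V_1^*\otimes P$. These pairs form a variety of dimension $6$, and the isomorphism classes are the orbits of the three-dimensional group $\mathrm{PGL}(V_1)$. So $\N(2,2,2)$ has no dense orbit either.
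\end{proof}

\begin{lem}\label{lem:incl}
None of the seven sets $\overline{\R_i^{\G}}$ and the four sets $\N(a,b,c)$ of Lemma \ref{lem:short} is contained in another.
\end{lem}
\begin{proof}
The $\R_i$ are pairwise non-isomorphic. If $\R_i\in\overline{\R_j^{\G}}$ with $i\neq j$, then $\dim\R_i^{\G}<\dim\R_j^{\G}$ and $\kappa(\R_i)\le\kappa(\R_j)$, which contradicts Lemma \ref{lem:long}. No $\R_i$ lies in a set $\N(a,b,c)$, since $\R_i^4\neq0$. The four sets $\N(a,b,c)$ have dimension at least $32$, so none is a proper subset of some $\overline{\R_i^{\G}}$. Inclusions among them are excluded by Lemma \ref{lem:N}.
\end{proof}

Together, Lemmas \ref{lem:long}--\ref{lem:incl} give our first main result.

\begin{thm}\label{thm:six}
The variety $\JorN_6$ has dimension $35$ and exactly eleven irreducible components. Seven are the orbit closures of the rigid algebras $\R_1,\dots,\R_7$, of dimensions $30,31,32,32,31,31,30$. The other four are $\N(4,1,1)$, $\N(3,2,1)$, $\N(3,1,2)$ and $\N(2,2,2)$, of dimensions $33,35,35,32$, and they contain no rigid algebra.
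\end{thm}

\begin{cor}
The variety $\JorN_n$ has a component without a rigid algebra if and only if $n\geq5$.
\end{cor}
\begin{proof}
For $n\le4$ there are finitely many orbits \cite{Mar}. The case $n=5$ is in \cite{KM}, and $n=6$ is Theorem \ref{thm:six}. For $n\geq7$, a component containing $\N(n-4,2,2)$ has dimension at least $2n^2-6n-4>\dim\G$.
\end{proof}

\section{Infinitesimal deformations of large families}\label{sec:tangent}

Put
\[
\alpha=\frac1{\sqrt3}=0.577\ldots,\qquad \beta=\frac{1-\alpha}2=0.211\ldots,\qquad\gamma=\frac1{6\sqrt3}.
\]
The cubic part of $f$ is $\Phi(a,b,c)=\frac12a^2(b+c)+abc$. On the simplex $a+b+c=1$ we have $\Phi\le a(1-a^2)/4$. It follows that $\Phi$ has maximum $\gamma$ there, attained only at $(\alpha,\beta,\beta)$.

We consider sequences of irreducible locally closed sets $Y=Y_n\subseteq\JorN_n$, where $n$ runs through an infinite set. They need not be $\G$-stable. We call $Y$ \textbf{large} if $\dim Y\geq\gamma n^3-o(n^3)$. For generic $\J\in Y$ we write
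\[
a=\dim\J/\J^2,\qquad b=\dim\J^2/\J^3,\qquad c=\dim\J^3,\qquad\kappa=\kappa(\J).
\]
We will bound $\dim Y$ by the dimension of a Zariski tangent space, which is a space of symmetric bilinear maps $\varphi$. We often count such a space \emph{row by row}: for vectors $v_1,v_2,\dots$ we bound the dimension of the space of rows $\varphi(v_i,\cdot)$ among the $\varphi$ whose earlier rows vanish, and add these bounds.

\subsection{Cocycles}

A tangent vector $\varphi\in T_{\J}Y$ is a \textbf{cocycle}: the product $xy+\epsilon\varphi(x,y)$ satisfies \eqref{eq:J1} and \eqref{eq:J2} modulo $\epsilon^2$. It also satisfies every homogeneous linear equation that holds on $Y$. Further conditions come from the following standard fact, the argument of which is that of Flanders \cite{Fd}.

\begin{lem}\label{lem:rank}
Let $M$ be a matrix of polynomials in the structure constants whose rank on $Y$ is maximal at $\J$. Let $M'$ be its derivative at $\J$ along $\varphi\in T_\J Y$. Then $M'(\ker M(\J))\subseteq\im M(\J)$.
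\end{lem}
\begin{proof}
Choose bases in which $M(\J)$ is block diagonal, with an identity block and a zero block. The minors bordering the identity block vanish on $Y$. Their derivatives are the entries of the lower right block of $M'$.
\end{proof}

\begin{lem}\label{lem:cocycle}
Let $\varphi$ be a cocycle and $U$ a subspace with $\varphi(U,\J)=0$. For $x,y,w\in U$ and $z\in\J$,
\begin{align}
\varphi((xy)w,z)&=\varphi(xy,zw)+\varphi(xz,yw)+\varphi(yz,xw),\label{eq:c1}\\
\varphi((xy)w,z)&=\varphi(xy,z)w+\varphi(xw,z)y+\varphi(yw,z)x.\label{eq:c2}
\end{align}
If moreover $U\supseteq\J^2$, then every value $u$ of $\varphi$ satisfies $uU^2=0$ and $(uU)U=0$.
\end{lem}
\begin{proof}
Take the coefficient of $\epsilon$ in \eqref{eq:J1} and \eqref{eq:J2}, and drop the terms in which $\varphi$ has an argument in $U$. This gives the two formulas. Now let $U\supseteq\J^2$, $x,w\in U$ and $y,z\in\J$. In the same way \eqref{eq:J1} gives $(\varphi(y,z)w)x=\varphi(y,z)(xw)$, and \eqref{eq:J2} gives $(\varphi(y,z)w)x=0$.
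\end{proof}

A \textbf{scalar cocycle} is a symmetric bilinear form $\theta$ on $\J$ such that
\[
\theta((xy)w,z)+\theta((xz)w,y)+\theta((yz)w,x)=\theta(xy,zw)+\theta(xz,yw)+\theta(yz,xw).
\]
Let $\Theta(U)$ be the space of scalar cocycles whose radical contains $U$.

\begin{lem}\label{lem:scalar}
Let $\J$ be nilpotent and let $U,H$ be subspaces of $\J$.
\begin{enumerate}
\item If $\theta\in\Theta(U)$, then $U^3\subseteq\rad\theta$, and $\theta(x^2,x\J)=0$ for all $x\in U$.
\item If $U+\J^3=\J$, then $\Theta(U)=0$.
\item The cocycles $\varphi$ with values in $H$ and with $\varphi(U,\J)=0$ form a space of dimension at most $\dim H\cdot\dim\Theta(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion of (1) follows from the scalar analogue of \eqref{eq:J2}. For the second, put $x=y=z$ in the definition.

In (2), if $\J=\rad\theta+\J^m$, then $\J^3\subseteq\rad\theta+\J^{m+2}$ by (1). Hence $\J=\rad\theta+\J^{m+2}$, and by nilpotency $\J=\rad\theta$.

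For (3), filter the space by the conditions $\varphi(\J,\J)\subseteq\J^m$. If this condition holds, then $\varphi$ modulo $\J^{m+1}$ lies in $\Theta(U)\otimes\big((H\cap\J^m)/(H\cap\J^{m+1})\big)$, because all other terms of the cocycle identity lie in $\J^{m+1}$. Now sum over $m$.
\end{proof}

\subsection{The generic algebra of a large family}

\begin{lem}\label{lem:stab}
If $Y$ is large, then $(a,b,c)=(\alpha,\beta,\beta)n+o(n)$. Moreover, there is $s=o(n)$ such that $U^2=\J^2$ and $U^3=\J^3$ for generic $\J\in Y$ and a generic subspace $U$ of dimension $s$.
\end{lem}
\begin{proof}
Restrict to the open set where $a,b,c$ take their generic values; on it the last assertion is an open condition. Passing to a component of a fibre of $\J\mapsto(\J^2,\J^3)$ loses only $O(n^2)$ dimensions. So we may assume that the subspaces $\J^2$ and $\J^3$ are constant on $Y$.

Let $k=\lceil\sqrt{2n}\,\rceil$. Choose $\J\in Y$, vectors $x_0,\dots,x_{2k}$ and two bases $(y_i)$, $(z_i)$ of $\ka^n$ jointly generic, so that each of the finitely many matrices used below has its maximal rank. Put $T=T_\J Y$, $U_j=\spn{x_1,\dots,x_j}$ and $I=U_k^2$. For some $j$ with $k\le j<2k$ we have $\dim IU_{j+1}-\dim IU_j\le n/k$. Set
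\[
U=U_j,\qquad U_+=U+\ka x_0,\qquad L=U^3\supseteq IU.
\]

\emph{Step 1. The subspace
\[
T_0=\{\varphi\in T\mid \varphi(U_+,\J)=0,\ \ \varphi(\J,\J)\subseteq I,\ \ \varphi(I,\J)\subseteq L\}
\]
has codimension $O(n^{5/2})$ in $T$.}

The first condition has codimension at most $2kn^2$. Assume it holds.

Let $y\neq y'$ belong to the basis $(y_i)$. The $\binom{k+2}2>n$ products of two distinct vectors among $x_1,\dots,x_k,y,y'$ are linearly dependent. Generic ranks do not change when these $k+2$ vectors are permuted, so $yy'$ is a combination of the other products. Apply Lemma \ref{lem:rank} to the matrix whose columns are all these products. It gives $\varphi(y,y')\in I+U_ky+U_ky'$. Thus, modulo $I$, each off-diagonal value $\varphi(y,y')$ lies in a given space of dimension at most $2k$. Including the $n$ diagonal values, the second condition has codimension at most $kn^2+n^2$.

Next let $y$ be a vector of the same basis. The map $I\to\J/IU$, $v\mapsto vy$, has rank at most $n/k$. Apply Lemma \ref{lem:rank} to the matrix with columns $(x_px_q)x_l$ and $(x_px_q)y$, where $1\le p,q\le k$ and $1\le l\le j$. It shows that $\varphi(\cdot,y)\colon I\to\J/IU$ sends the kernel of this map into its image. The linear maps with that property form a space of dimension at most $2n^2/k$. So the third condition has codimension at most $2n^3/k$.

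\smallskip
\emph{Step 2. A projection of $T_0$.} Put
\[
A=n-\dim I,\qquad B=\dim(I+L)/L,\qquad C=\dim(I\cap L),\qquad A'=n-\dim(I+L).
\]
Then $A+B+C=n$ and $A'\le A$. Let $X_i=\spn{z_1,\dots,z_i}$, so that $X=X_{A'}$ is a complement of $I+L$. Let $\pi\colon\J\to E=\J/(L+X)$ be the projection. We have $\dim E=B$ and $\pi(I)=E$. Let $\rho=\dim\pi(x\J)$ for generic $x$, and put $\tau=B-\rho$. The value $\rho$ is attained at $x_0$ and at every $y_i$.

For $\varphi\in T_0$, the map $\pi\varphi$ is a symmetric bilinear map on $\J/I$, which has basis $y_1,\dots,y_A$. Apply Lemma \ref{lem:rank} to the natural spanning set of $U^3+X+y_i\J$. It shows that $\pi\varphi(y_i,v)\in\pi(y_i\J)$ whenever $\pi(y_iv)=0$. So the $i$-th row sends a subspace of codimension at most $\rho$ into a given space of dimension $\rho$. When the earlier rows vanish, this leaves at most $\rho(A-i+1)+\tau\rho$ parameters. Hence
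\begin{equation}\label{eq:P}
\dim\pi T_0\le\tfrac12\rho A^2+\tau\rho A+O(n^2).
\end{equation}
If $\pi\varphi=0$, then $\varphi$ takes values in $I\cap(L+X)=I\cap L$. With $\Theta=\Theta(U_+)$, Step 1 and Lemma \ref{lem:scalar}(3) give
\begin{equation}\label{eq:T}
\dim Y\le\dim\pi T_0+C\dim\Theta+O(n^{5/2}).
\end{equation}

\emph{Step 3. The space $\Theta$.} We first count the rows at $z_1,\dots,z_{A'}$. By Lemma \ref{lem:scalar}(1), once the first $i$ rows vanish, the next one is a functional on $\J/(L+X_i+X_i^3)$. This space has dimension $A'+B-i-e_i$, where
\[
e_i=\dim(L+X_i+X_i^3)/(L+X_i).
\]
When all these rows vanish, $\theta$ is a form on $E$ with $\theta(\pi(x^2),\pi(x\J))=0$ for $x\in U_+$.

We continue as in Castelnuovo's count of the quadrics containing a variety. The vectors $\pi(x^2)$ with $x\in U_+$ span $E$. So for generic $v_1,\dots,v_B\in U_+$ the $\pi(v_i^2)$ form a basis of $E$, and
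\[
\dim\big(\pi(v_i\J)+\spn{\pi(v_1^2),\dots,\pi(v_{i-1}^2)}\big)=\min(B,\rho+i-1).
\]
The row at $\pi(v_i^2)$ therefore has at most $\max(\tau-i+1,0)$ parameters. Altogether
\begin{equation}\label{eq:Theta}
\dim\Theta\le\tfrac12A'^2+A'B+\tfrac12\tau^2-\sum_{i<A'}e_i+O(n).
\end{equation}

\emph{Step 4. Near equality.} Since $A'\le A$ and $B=\rho+\tau$, inequalities \eqref{eq:P}--\eqref{eq:Theta} give
\begin{align*}
\dim Y&\le\tfrac12\rho A^2+\tau\rho A+C\big(\tfrac12A^2+AB+\tfrac12\tau^2\big)+O(n^{5/2})\\
&=\Phi(A+\tau,\rho,C)-\rho\tau\big(C+\tfrac12\tau\big)+O(n^{5/2}).
\end{align*}
The arguments of $\Phi$ add up to $n$, and $Y$ is large. Hence $(A+\tau,\rho,C)=(\alpha,\beta,\beta)n+o(n)$, and then $\tau=o(n)$. Furthermore, each estimate used above loses only $o(n^3)$ in the total. Thus $A'=A-o(n)$ and
\[
\sum_{i<A'}e_i=o(n^2),\qquad\dim\Theta=\tfrac{\alpha}{2}n^2+o(n^2),\qquad\dim\pi T_0=\tfrac12BA^2+o(n^3).
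\]

By Lemma \ref{lem:scalar}(2), $\dim\Theta\le(a+b)n$, so $a+b>n/4$ for large $n$. For $i\le n/4$ we then have $X_i\cap\J^3=0$, and so $e_i=\dim(L+X_i^3)/L$. Let $\delta=\dim\J^3/L$. Any $p\le\delta$ independent elements of $\J^3/L$ of the form $(xy)w$ involve at most $3p$ vectors, and $X_i$ is generic. Hence $e_i\geq\min(\delta,\lfloor i/3\rfloor)$ for $i\le n/4$. This forces $\delta=o(n)$, and
\[
c=\dim L+\delta=n-A'-B+\delta=\beta n+o(n).
\]

Since $\J^2$ and $\J^3$ are constant on $Y$, we have $\varphi(\J^2,\J)\subseteq\J^3$ for $\varphi\in T$. Also $\dim\pi(\J^3)\le\delta$. Therefore $\dim\pi T_0\le B\binom{a+1}2+\delta n^2$, which gives $a\geq A-o(n)$. On the other hand $A-a=\dim\J^2/I\geq0$. This proves the first assertion.

Finally, adjoining at most $2(A-a)+3\delta=o(n)$ vectors to $U$ gives a subspace with square $\J^2$ and cube $\J^3$.
\end{proof}

\subsection{The cost of a non-zero fourth power}

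Lemma \ref{lem:stab} allows us to count again, this time without an error term.

\begin{lem}\label{lem:exact}
Let $Y$ be large and $\mu=\min(\kappa,\lfloor n/10\rfloor)$. For all sufficiently large $n$,
\[
\dim Y\le f(a,b,c)-\mu n^2/100.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:stab}, after shrinking $Y$ we can fix a subspace $U$ of dimension $s=o(n)$ such that $U^2=\J^2$, $U^3=\J^3$ and $U\cap\J^2=0$ throughout $Y$. Put $K=K(\J)$, $Z=\{v\in\J^3\mid vU=0\}$ and $\lambda=\dim\J^3/Z$. We may assume that $a,b,c,\kappa,\lambda$ are constant on $Y$. Some fibre of the map $\J\mapsto(\J^2,\J^3,K,Z)$ has a point $\J$ at which its tangent space $T$ satisfies
\begin{equation}\label{eq:fibre}
\dim Y\le\dim T+ab+ac+bc+n(\kappa+\lambda).
\end{equation}
Every $\varphi\in T$ is a cocycle with
\[
\varphi(\J,\J)\subseteq\J^2,\qquad\varphi(\J^2,\J)\subseteq\J^3,\qquad\varphi(K,\J^2)=0,\qquad\varphi(Z,U)=0.
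\]
Write $\J=U\oplus V\oplus W\oplus\J^3$, where $\dim V=a-s$ and $\J^2=W\oplus\J^3$. We choose $W$ so that $W\cap K$ has codimension $\kappa_0\le\min(\kappa,b)$ in $W$. We bound $\dim T$ in four steps, assuming in each that the data counted earlier vanish.

\smallskip
\emph{Step 1.} The restriction of $\varphi$ to $U\times\J$ has at most
\[
\Big[\tbinom{a+1}2-\tbinom{a-s+1}2\Big](b+c)+sbc+s\lambda c
\]
parameters.

\smallskip
\emph{Step 2.} The restriction to $W\times W$ has at most $\binom{\kappa_0+1}2c$ parameters. Once it vanishes too, we have
\begin{equation}\label{eq:vanish}
\varphi(\J^2,\J^2)=0,\qquad\varphi(\J^3,\J)=0.
\end{equation}
Indeed, suppose $\varphi(\J^2,\J^2)\subseteq\J^m$. Since $\J^3=U^3$, formula \eqref{eq:c2} gives $\varphi(\J^3,\J^2)\subseteq\J^{m+1}$. Together with $\varphi(W,W)=0$ this yields $\varphi(\J^2,\J^2)\subseteq\J^{m+1}$. The first equality follows by nilpotency, and the second then follows from \eqref{eq:c1}.

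\smallskip
\emph{Step 3.} For $z\in V$ consider $\psi=\varphi(\cdot,z)\in\Hom(\J^2/\J^3,\J^3)$. By \eqref{eq:c2} and \eqref{eq:vanish}, the cubic map $x\mapsto\psi(x^2)x$ vanishes on $U$. We claim that this imposes at least $b\lambda/3$ independent linear conditions on $\psi$.

Since $U^2=\J^2$, the space $(\J^2/\J^3)^*$ is a $b$-dimensional space of quadratic forms on $U$. The space $\J^3/Z$ is a $\lambda$-dimensional subspace of $U^*\otimes\J$. The number of conditions is the dimension of the product of these two spaces in the free $\ka[U]$-module $\ka[U]\otimes\J$. With respect to a monomial order, the two spaces have $b$ and $\lambda$ distinct leading monomials. Leading monomials multiply, and a cubic monomial splits into a quadratic and a linear one in at most three ways. This proves the claim.

Hence the restriction to $W\times V$ has at most $(a-s)(bc-b\lambda/3)$ parameters.

\smallskip
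\emph{Step 4.} Now $\varphi(U+\J^2,\J)=0$, and $\varphi$ is a symmetric map $V\times V\to\J^2$. The subspace $K$ is the intersection, over all pairs $x,w\in\J$, of the kernels of the maps $u\mapsto(u(xw),(uw)x)$ on $\J^2$. Choose at most $\mu$ pairs whose kernels meet in codimension at least $\mu$. They lie in $U'=U+V'+\J^2$ for some $V'\subseteq V$ of dimension $t=2\lfloor n/10\rfloor$.

If $\varphi(V',V)=0$, then Lemma \ref{lem:cocycle}, applied to $U'$, confines the values of $\varphi$ to a fixed subspace of codimension at least $\mu$ in $\J^2$. So this step contributes at most
\[
\tbinom{a-s+1}2(b+c)-\tbinom{a-s-t+1}2\mu.
\]

Adding the four contributions and using \eqref{eq:fibre}, we obtain
\[
\dim Y\le f(a,b,c)+\lambda\Big(n+sc-\frac{(a-s)b}3\Big)+n\kappa+\binom{\kappa_0+1}2c-\binom{a-s-t+1}2\mu.
\]
For large $n$ the coefficient of $\lambda$ is negative, because $s=o(n)$. Also $\kappa\le11\mu$ and $\kappa_0\le2.2\mu$. Since $1.1\beta^2<0.05$ and $(\alpha-0.2)^2/2>0.07$, we have
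\[
\binom{\kappa_0+1}2c\le1.1\,\mu(b+1)c\le0.05\,\mu n^2,\qquad\binom{a-s-t+1}2\geq0.07\,n^2.
\]
Thus $\dim Y\le f(a,b,c)-\mu(0.02\,n^2-11n)$, and the lemma follows.
\end{proof}

Let $\Lambda(\J)$ be the space of all symmetric bilinear maps $\varphi\colon\J\times\J\to\J^2$ which satisfy $\varphi(\J^2,\J)\subseteq\J^3$ and \eqref{eq:vanish}.

\begin{cor}\label{cor:full}
If $Y$ is large, there is $\J\in Y$ with the generic values of $a,b,c$ such that $T_\J Y\cap\Lambda(\J)$ has codimension $o(n^3)$ in $\Lambda(\J)$.
\end{cor}
\begin{proof}
As $f\le\gamma n^3+O(n^2)$, Lemma \ref{lem:exact} gives $\kappa=o(n)$. So Steps 1 and 2 of its proof account for $o(n^3)$ parameters, and the remaining subspace of $T$ lies in $\Lambda(\J)$. That subspace has dimension at least $\gamma n^3-o(n^3)$, while $\dim\Lambda(\J)\le f(a,b,c)$.
\end{proof}

\section{The algebraic varieties $\JorN_n$ and $\Jor_n$ for large $n$}\label{sec:large}

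\begin{lem}\label{lem:nil}
For large $n$, the set $\{\J\in\JorN_n\mid\J^4\neq0\}$ has dimension at most $D(n)-n^2/100$. Consequently $\dim\JorN_n\le D(n)$.
\end{lem}
\begin{proof}
Otherwise, for infinitely many $n$ this set has a component $Y$ of greater dimension. These components form a large family with $\kappa\geq1$, which contradicts Lemma \ref{lem:exact}. The rest of $\JorN_n$ is the union of the sets $\N(a,b,c)$.
\end{proof}

To pass to $\Jor_n$ we use the following facts from \cite[Chapters III, V, VII]{Ja}.
\begin{itemize}
\item A finite-dimensional Jordan algebra over $\ka$ is the direct sum, as a vector space, of a semisimple subalgebra $S$ and a nilpotent ideal $R$.
\item There are finitely many semisimple algebras of each dimension. Each has finitely many irreducible bimodules, and its bimodules are completely reducible. Those of dimension at most $3$ are sums of copies of $\ka$ and the algebra of symmetric $2\times2$ matrices, so they are spanned by idempotents.
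\item An idempotent $e\in S$ splits $R$ into the eigenspaces $R_0,R_{1/2},R_1$ of $L_e$, and for $i=0,1$,
\begin{equation}\label{eq:Peirce}
R_iR_i\subseteq R_i,\qquad R_0R_1=0,\qquad R_iR_{1/2}\subseteq R_{1/2},\qquad R_{1/2}R_{1/2}\subseteq R_0+R_1.
\end{equation}
\end{itemize}

\begin{lem}\label{lem:nonnil}
For large $n$, $\dim(\Jor_n\setminus\JorN_n)\le D(n)-n^2/100$.
\end{lem}
\begin{proof}
A triple maximizing $f$ is $(\alpha,\beta,\beta)n+o(n)$, and increasing $c$ by one increases $f$ by $a(a+3)/2+(a+1)b$. Since $\alpha^2/2+\alpha\beta=\alpha/2>0.28$, for large $n$ we have
\begin{equation}\label{eq:incr}
D(n)-D(n-1)\geq0.28\,n^2,\qquad D(n)-D(n-4)\geq1.1\,n^2.
\end{equation}

Fix a decomposition $\ka^n=S\oplus R$, a semisimple product on $S\neq0$ and a bimodule structure on $R$. Consider the Jordan products which extend these data and make $R$ a nilpotent ideal. Let $Y$ be an irreducible component of this set. We identify $Y$ with a subvariety of $\JorN_r$, where $r=\dim R$. By the facts above, $\Jor_n\setminus\JorN_n$ is a finite union of sets $\G Y$.

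Suppose that $\dim\G Y>D(n)-n^2/100$ for infinitely many $n$. We have $\dim\G Y\le n^2+\dim Y$, and $\dim\JorN_r$ is non-decreasing in $r$. So Lemma \ref{lem:nil} and \eqref{eq:incr} give $\dim S\le3$, and $Y$ is large. Take the product on $R$ provided by Corollary \ref{cor:full}, and let $e\in S$ be an idempotent. Tangent vectors to $Y$ obey the linear conditions \eqref{eq:Peirce}. Hence these conditions have codimension $o(n^3)$ in $\Lambda(R)$.

We claim that, along a subsequence, $R_0$ or $R_1$ has codimension $o(n)$ in $R$. We may assume that the image of each $R_i$ in $R/R^2$ has dimension either $o(n)$ or at least a positive multiple of $n$. In the second case call $i$ \emph{big}. Some index is big. If $i$ and $j$ are big, possibly equal, then the subspace to which \eqref{eq:Peirce} confines $R_iR_j$ meets $R^2$ in codimension $o(n)$. This is because the restriction of $\varphi\in\Lambda(R)$ to a complement of $R^2$ is an arbitrary symmetric map into $R^2$.

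If $0$ is big, then $R^2\cap R_0$ has codimension $o(n)$ in $R^2$. By the same observation, neither $1$ nor $1/2$ can then be big, and so $R_0$ has codimension $o(n)$ in $R$. The case where $1$ is big is identical. If $1/2$ is big, then $H=R^2\cap(R_0+R_1)$ has codimension $o(n)$ in $R^2$. Now \eqref{eq:Peirce} forces $\varphi(R_{1/2},H)\subseteq R^3\cap R_{1/2}$, a space of dimension $o(n)$. But $\varphi\in\Lambda(R)$ induces an arbitrary bilinear map $R/R^2\times R^2/R^3\to R^3$. So this condition has codimension at least a positive multiple of $n^3$, a contradiction. The claim is proved.

Apply the claim to at most three idempotents spanning $S$. We obtain a subspace $R_*\subseteq R$ of dimension $n-o(n)$ on which $S$ acts by scalars. It has a complementary subbimodule. Thus $\GL(R_*)$ embeds in $\G$ as a group preserving the fixed data, and being connected it preserves $Y$. Therefore
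\[
\dim\G Y\le n^2-(\dim R_*)^2+\dim Y\le D(n-1)+o(n^2),
\]
which contradicts \eqref{eq:incr}.
\end{proof}

By Lemmas \ref{lem:nil} and \ref{lem:nonnil}, a component of $\JorN_n$ or $\Jor_n$ of dimension greater than $D(n)-n^2/100$ lies in the locus $\J^4=0$, and so is one of the sets $\N(a,b,c)$. Conversely, a triple with $f(a,b,c)>D(n)-n^2/100$ equals $(\alpha,\beta,\beta)n+o(n)$, so it is admissible for large $n$. By Lemma \ref{lem:N}, the corresponding set has dimension $f(a,b,c)$ and lies in no other $\N(a',b',c')$. Hence it is a component. Its dimension exceeds $n^2$, so it has no dense orbit. This completes the proof of our second main result.

\begin{thm}\label{thm:large}
There is $n_0$ such that for every $n\geq n_0$
\[
\dim\JorN_n=\dim\Jor_n=D(n),
\]
and the Jordan algebras with $\J^4\neq0$ form a set of dimension at most $D(n)-n^2/100$. In each of the two varieties, the irreducible components of dimension greater than $D(n)-n^2/100$ are exactly the sets $\N(a,b,c)$ with $f(a,b,c)>D(n)-n^2/100$. These sets are pairwise distinct, have dimension $f(a,b,c)$, and contain no rigid algebra.
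\end{thm}

The equality $\dim\JorN_n=D(n)$ also holds for $n=5$ by \cite{KM} and for $n=6$ by Theorem \ref{thm:six}, with values $22$ and $35$. We expect it to hold for every $n\geq3$, but we have not proved it for $7\le n<n_0$, and we have not computed $n_0$.

\end{document}
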